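\documentclass[preprint,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{font=\upshape}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rneg}{{\sim}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A topological Dvure\v{c}enskij representation theorem and its exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every topological MV-algebra is known to be the unit interval of an abelian topological $\ell$-group. We determine how far commutativity can be dropped from this theorem. All topological algebras in a variety of pseudo MV-algebras are unit intervals of topological $\ell$-groups if and only if some power of the double negation is the identity throughout the variety. Every other variety contains both a Polish and a countable metrizable counterexample. For an arbitrary topological pseudo MV-algebra, we show that if its topology extends to a group topology on the associated $\ell$-group, then it extends to an $\ell$-group topology, which can be chosen without increasing infinite character or weight. In particular, every metrizable topological MV-algebra is the unit interval of a metrizable topological $\ell$-group.
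\end{abstract}

\begin{keyword}
Topological pseudo MV-algebra \sep Topological lattice-ordered group
\sep Strong unit \sep Variety \sep Metrizability
\MSC[2020] 06D35 \sep 06F15 \sep 06F30 \sep 22A30
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}

\emph{Pseudo MV-algebras}, due to Georgescu and Iorgulescu \cite{GI} and independently to Rach\r{u}nek \cite{Rachunek}, are the non-commutative form of Chang's MV-algebras \cite{Chang}. They arise from lattice-ordered groups (\emph{$\ell$-groups}). Let $G$ be an $\ell$-group, not necessarily abelian, written multiplicatively with identity $e$, and let $u$ be a strong unit. Then
\begin{equation}\label{eq-Gamma}
 \Gamma(G,u)=[e,u],\qquad a\oplus b=ab\wedge u,\qquad
 \neg a=ua^{-1},\qquad \rneg a=a^{-1}u
\end{equation}
is a pseudo MV-algebra with constants $0=e$ and $1=u$. Dvure\v{c}enskij \cite{Dvurecenskij} proved that $\Gamma$ is an equivalence from the category of unital $\ell$-groups to the variety of pseudo MV-algebras. The abelian part of this result is Mundici's theorem \cite{Mundici}. We write $(G_A,u)$ for the unital $\ell$-group of a pseudo MV-algebra $A$, and identify $A$ with $[e,u]$.

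Suppose now that $A$ carries a topology $\tau$ making its operations continuous. We call $(A,\tau)$ \emph{extendable} if $\tau$ is induced by a topology on $G_A$ for which the group and lattice operations are continuous. This paper asks which algebras are extendable, and what can be required of the extension.

The commutative case has recently been settled. Topological MV-algebras go back to Hoo \cite{Hoo}, and an analogous extension problem for convergence structures was treated by Ball, Georgescu and Leu\c{s}tean \cite{BGL}. Jia and Yang \cite{JY} characterized the existence of a group topology extending $\tau$ by a condition called summability, and that of an $\ell$-group topology by strong summability. Meng, Shen and Zhang \cite{MSZ} and, independently, Jia, Zhao and Yang \cite{JZY} proved that every topological MV-algebra is extendable. Both constructions use commutativity to rearrange finite sums. Both also produce the finest extension, which can be non-metrizable when $\tau$ is metrizable (Remark~\ref{rem-metrizable}). Xie and Yang \cite{XY} showed that a first countable $T_0$ topological MV-algebra is itself metrizable.

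In general the answer is governed by the double negation
\[
 Ta=\neg\neg a=uau^{-1}.
\]
We call $A$ \emph{periodic} if $T^n$ is the identity for some $n\geq1$, or equivalently if some positive power of $u$ is central in $G_A$. Every MV-algebra is periodic, with $n=1$. Our results are the following.
\begin{itemize}
\item Every periodic topological pseudo MV-algebra is extendable (Theorem~\ref{thm-representation}).
\item Periodicity cannot be weakened. All topological algebras in a variety are extendable if and only if the variety satisfies $T^nx=x$ for some $n\geq1$ (Theorem~\ref{thm-varieties}). In particular, Dvure\v{c}enskij's theorem has no unrestricted topological version.
\item An arbitrary topological pseudo MV-algebra is extendable as soon as its topology is induced by a group topology on $G_A$. There is then an extension whose character and weight are at most those of $A$, or countable (Theorem~\ref{thm-criterion}). If $A$ is metrizable, so is this extension.
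\end{itemize}
The first statement contains the representation theorem of \cite{JZY,MSZ}. The assertions about character, weight and metrizability appear to be new even for MV-algebras.

The rest of the paper runs as follows. Section~\ref{sec-stages} carries the bounded coordinates of \cite{BGL} and the bounded-stage topologies of \cite{MSZ} over to non-abelian groups. Section~\ref{sec-criterion} studies the finest group topology $\gamma_A$ for which $A\longrightarrow G_A$ is continuous. We show that its lattice operations are continuous whenever it induces $\tau$, and then coarsen it to an extension of small character.

It remains to decide when $\gamma_A$ induces $\tau$. The difficulty is to control $zaz^{-1}$ when $a$ is small and $z$ is a product of arbitrarily many small elements, so that $z$ lies in no fixed order interval. Section~\ref{sec-periodic} does this when a power of $u$ is central. Its main tool is a \emph{patching lemma}, which expresses conjugation by $z$ through finitely many bounded sawtooth functions of $z$. Section~\ref{sec-counterexamples} shows that this control can fail in a power of any non-periodic algebra. Section~\ref{sec-correspondence} combines the two results and derives the categorical correspondence, and Section~\ref{sec-summary} collects the conclusions.

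\section{Bounded stages in a non-abelian unital \texorpdfstring{$\ell$}{l}-group}
\label{sec-stages}

We first fix conventions, and then use $\tau$ to topologize every order interval $[u^{-m},u^m]$ of $G_A$.

For $x$ in an $\ell$-group put $x^+=x\vee e$ and $|x|=x\vee x^{-1}$. Two elements are \emph{disjoint} if their meet is $e$. We use the following standard facts \cite{Darnel}. The lattice is distributive, multiplication distributes over joins and meets on both sides, and inversion interchanges joins and meets. Moreover $|x|\geq e$, disjoint elements commute, $x^+$ and $(x^{-1})^+$ are disjoint, and $x=x^+(x\wedge e)=(x\wedge e)x^+$. Applied to $xp^{-1}$, the last identity gives
\begin{equation}\label{eq-split}
 x=(x\vee p)p^{-1}(x\wedge p)=(x\wedge p)p^{-1}(x\vee p).
\end{equation}
A \emph{polynomial} is a function given by an $\ell$-group term with parameters from the group.

A \emph{topological pseudo MV-algebra} $(A,\tau)$ is a pseudo MV-algebra with a topology for which $\oplus$, $\neg$ and $\rneg$ are continuous. No separation axiom is assumed, and neighbourhoods need not be open. The maps $T=\neg\neg$ and $T^{-1}=\rneg\rneg$ are continuous, as are the derived operations
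\[
 a\odot b=\rneg(\neg b\oplus\neg a)=(au^{-1}b)^+,\qquad
 a\vee b=a\oplus(\rneg a\odot b),\qquad
 a\wedge b=\rneg(\neg a\vee\neg b).
\]
Until the end of Section~\ref{sec-periodic}, we fix $(A,\tau)$ and write $G=G_A$.

\begin{defn}
A group topology $\rho$ on $G$ is \emph{admissible} if $\rho|_A\subseteq\tau$, and is a \emph{group extension} of $\tau$ if $\rho|_A=\tau$. A group extension for which $\vee$ and $\wedge$ are jointly continuous is an \emph{$\ell$-group extension}. Thus $(A,\tau)$ is extendable when $\tau$ has an $\ell$-group extension.
\end{defn}

Since $x\vee y=(xy^{-1})^+y$, a group topology makes the lattice operations continuous as soon as it makes $x\mapsto x^+$ continuous.

For $m\geq1$ and $k\in\mathbb Z$, define the \emph{stage} $I_m$, the \emph{truncation} $r_m\colon G\longrightarrow I_m$, and the \emph{coordinate} $\pi_k\colon G\longrightarrow A$ by
\[
 I_m=[u^{-m},u^m],\qquad r_m(x)=(x\vee u^{-m})\wedge u^m,\qquad
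 \pi_k(x)=(xu^{-k})^+\wedge u .
\]
The stages are symmetric and cover $G$.

\begin{lem}[Coordinate identities]\label{lem-coordinates}
Let $x\in G$, $a\in A$ and $k\in\mathbb Z$.
\begin{enumerate}[label=(\alph*)]
\item The map $\pi_k$ preserves joins and meets, $\pi_k(xu)=\pi_{k-1}(x)$, and $\pi_k(uxu^{-1})=T\pi_k(x)$.
\item If $x\in I_m$, then $\pi_k(x)=e$ for $k\geq m$ and $\pi_k(x)=u$ for $k<-m$.
\item One has $(xu^{-k})^+=(xu^{-k-1})^+\pi_k(x)$. Consequently,
\begin{equation}\label{eq-reconstruction}
 x=\pi_{m-1}(x)\pi_{m-2}(x)\cdots\pi_{-m}(x)\,u^{-m}\qquad(x\in I_m).
\end{equation}
\item One has $\pi_k(ax)=\bigl(a\odot T\pi_{k-1}(x)\bigr)\oplus\pi_k(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from the definition. For (c), apply \eqref{eq-split} to $(xu^{-k})^+$ with $p=u$. If $x\in I_m$, then $(xu^m)^+=xu^m$ and $(xu^{-m})^+=e$, so iteration gives \eqref{eq-reconstruction}.

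For (d) we may assume $k=0$. Put $y=x\wedge e$, so that $x=yx^+$. We have $(x^+)^{-1}\leq e$ and
\[
 ay\vee(x^+)^{-1}\geq(x\wedge e)\vee(x^{-1}\wedge e)=|x|\wedge e=e .
\]
Hence $ay\vee(x^+)^{-1}=(ay)^+$, and so $(ax)^+=(ay)^+x^+$. Since $au^{-1}\leq e$ and $y\vee u^{-1}=\pi_{-1}(x)u^{-1}$,
\[
 (ay)^+=\bigl(a\pi_{-1}(x)u^{-1}\bigr)^+=a\odot T\pi_{-1}(x).
\]
Finally, $bx^+\wedge u=b(x^+\wedge u)\wedge u=b\oplus\pi_0(x)$ for every $b\in A$.
\end{proof}

By \eqref{eq-reconstruction}, the coordinates separate points, and $A\cup\{u^{-1}\}$ generates $G$ as a monoid. In particular, $T^n$ is the identity on $A$ exactly when $u^n$ is central.

Give $I_m$ the initial topology $\tau_m$ for the maps $\pi_k\colon I_m\longrightarrow(A,\tau)$. Stages always carry these topologies. Then $I_m$ is a subspace of $I_{m+1}$, and it embeds in $A^{2m}$. On $A$ each coordinate is the identity or a constant, so $\tau_m|_A=\tau$. A map from a space into $G$ is called \emph{boundedly continuous} if it is a continuous map into some stage.

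\begin{lem}\label{lem-polynomials}
Pointwise products, inverses, joins and meets of boundedly continuous maps are boundedly continuous. In particular, every polynomial is boundedly continuous on every product of stages.
\end{lem}

\begin{proof}
A map $f$ is boundedly continuous if and only if its range lies in a stage and every $\pi_kf$ is continuous. By Lemma~\ref{lem-coordinates}(a), this property passes to joins, to meets, to $fu^{\pm1}$, and to $u^{\pm1}fu^{\mp1}$. It therefore passes to $u^{\pm1}f$. By Lemma~\ref{lem-coordinates}(d), it passes to $af$ for any continuous $A$-valued map $a$.

By \eqref{eq-reconstruction}, a boundedly continuous map $g$ can be written as $a_1\cdots a_{2m}u^{-m}$ with continuous $A$-valued maps $a_i$. Thus $gf$ is boundedly continuous. So is $g^{-1}$, because $a_i^{-1}=u^{-1}(\neg a_i)$.
\end{proof}

\begin{lem}\label{lem-admissible}
Let $\rho$ be an admissible group topology on $G$.
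\begin{enumerate}[label=(\alph*)]
\item Every boundedly continuous map is continuous into $(G,\rho)$.
\item If every neighbourhood of $e$ in $I_1$ contains $U\cap I_1$ for some $\rho$-neighbourhood $U$ of $e$, then $\rho|_A=\tau$.
\item If $\rho$ is an $\ell$-group extension, then the maps $\pi_k\colon(G,\rho)\longrightarrow A$ and $r_m\colon(G,\rho)\longrightarrow I_m$ are continuous, and $\rho|_{I_m}=\tau_m$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) follows from \eqref{eq-reconstruction}.

(b) Let $V$ be a $\tau$-neighbourhood of $a\in A$. The map $x\mapsto\pi_0(xa)$ from $I_1$ to $A$ is continuous and sends $e$ to $a$. Choose a $\rho$-neighbourhood $U$ of $e$ such that it sends $U\cap I_1$ into $V$. If $b\in Ua\cap A$, then $ba^{-1}\in U\cap I_1$, so $b=\pi_0(b)\in V$.

(c) The polynomials $\pi_k$ and $\pi_kr_m$ are $\rho$-continuous and take values in $A$, where $\rho$ induces $\tau$. This gives the continuity assertions and $\tau_m\subseteq\rho|_{I_m}$. The reverse inclusion is (a).
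\end{proof}

\section{The group topology \texorpdfstring{$\gamma_A$}{gamma\_A} and the extension criterion}
\label{sec-criterion}

This section makes no assumption on $A$. We describe the finest admissible group topology and show that the extension problem depends only on its trace on $A$.

\subsection{The finest admissible group topology}

Let $\cN$ be the family of symmetric neighbourhoods of $e$ in $I_1$. It is a neighbourhood base at $e$ by Lemma~\ref{lem-polynomials}. For a sequence $\cW=(W_q)_{q\geq1}$ in $\cN$ and $k\geq0$, let $S_k(\cW)$ consist of the products
\[
 w_{q_1}w_{q_2}\cdots w_{q_d}\qquad(d\geq0,\ w_{q_i}\in W_{q_i}),
\]
whose \emph{labels} $q_1,\ldots,q_d$ are distinct, exceed $k$, and occur in any order. Put $S(\cW)=S_0(\cW)$. Such products are a standard device for generating group topologies; see \cite{RD}. In the abelian case they become the finite sums used in \cite{JY,JZY,MSZ}.

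After inserting a factor $e$ if necessary, every $h\in S_{q-1}(\cW)$ has the form
\begin{equation}\label{eq-peel}
 h=\alpha w\beta,\qquad w\in W_q,\qquad \alpha,\ \beta,\ \alpha\beta\in S_q(\cW).
\end{equation}
We shall argue several times by \emph{downward induction}. This means that we fix $L$, consider only products whose labels are at most $L$, and descend using \eqref{eq-peel} from $q=L$, where only the empty product occurs. As a first instance, if $O_q$ $(q\geq0)$ are sets containing $e$, then
\begin{equation}\label{eq-chain}
 W_q\subseteq O_q\ \text{ and }\ O_qO_qO_q\subseteq O_{q-1}\quad(q\geq1)
 \quad\Longrightarrow\quad S_q(\cW)\subseteq O_q\quad(q\geq0).
\end{equation}

\begin{prop}\label{prop-gamma}
The sets $S(\cW)$ form a neighbourhood base at $e$ for a group topology $\gamma_A$ on $G$. It is the finest admissible group topology.
\end{prop}

\begin{proof}
These sets are symmetric, contain $e$, and form a filter base. If $W_q'=W_{2q-1}\cap W_{2q}$, then $S(\cW')S(\cW')\subseteq S(\cW)$.

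To treat conjugation, put $\delta_k=\pi_k$ for $k\geq0$, and $\delta_k(x)=u^{-k-1}\pi_k(x)u^k$ for $k<0$. Each $\delta_k$ maps $I_m$ continuously into $I_1$ and fixes $e$. By \eqref{eq-reconstruction}, $x=\delta_{m-1}(x)\cdots\delta_{-m}(x)$ for $x\in I_m$. Hence a product of $2m$ members of $\cN$ contains a neighbourhood of $e$ in $I_m$. Conjugation by a fixed $g\in G$ maps $I_1$ continuously into some $I_m$, so there are $W_q'\in\cN$ with
\[
 gW_q'g^{-1}\subseteq W_{2m(q-1)+1}\cdots W_{2mq}.
\]
Then $gS(\cW')g^{-1}\subseteq S(\cW)$, and we obtain a group topology.

For $a\in A$, the map $b\mapsto ba^{-1}$ from $A$ to $I_1$ is continuous. Since $W_1\subseteq S(\cW)$, the topology $\gamma_A$ is admissible. Now let $\rho$ be admissible and let $O_0$ be a $\rho$-neighbourhood of $e$. Choose symmetric $\rho$-neighbourhoods $O_q$ with $O_qO_qO_q\subseteq O_{q-1}$. Then $W_q=O_q\cap I_1$ belongs to $\cN$ by Lemma~\ref{lem-admissible}(a), and \eqref{eq-chain} gives $S(\cW)\subseteq O_0$.
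\end{proof}

\subsection{Continuity of the lattice operations}

The effect of one extra factor on the positive part is measured by the polynomial
\[
 f(w,x)=(w\vee x)(x^+)^{-1}.
\]
Note that $f(e,x)=e$.

\begin{lem}[Insertion identity]\label{lem-insertion}
For $w\in I_1$ and $\alpha,\beta,x\in G$,
\[
 f(w,x)=f(w,r_1(x)),\qquad
 (\alpha w\beta)^+=\alpha f(w,\alpha^{-1}\beta^{-1})\,\alpha^{-1}(\alpha\beta)^+ .
\]
\end{lem}

\begin{proof}
By \eqref{eq-split} with $p=u$, we have $w\vee x=(w\vee r_1(x))u^{-1}(x\vee u)$. The same formula holds with $e$ in place of $w$, and the first identity follows by cancellation. For the second, put $x=\alpha^{-1}\beta^{-1}$. Then $(\alpha w\beta)^+=\alpha(w\vee x)\beta$ and $(\alpha\beta)^+=\alpha x^+\beta$.
\end{proof}

\begin{thm}\label{thm-lattice}
If $\gamma_A|_A=\tau$, then $\gamma_A$ is an $\ell$-group extension of $\tau$.
\end{thm}

\begin{proof}
Fix $c\in G$ and a $\gamma_A$-neighbourhood $O_1$ of $e$. We construct $\cW$ such that $(hc)^+\in O_1c^+$ for all $h\in S_1(\cW)$. Since $S_1(\cW)$ is a $\gamma_A$-neighbourhood of $e$, this proves that $x\mapsto x^+$ is continuous at $c$.

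Put $C=\{c,c^{-1},u,u^{-1}\}$, and let $C_k$ be the finite set of products of at most $k$ elements of $C$, including the empty product.

\textbf{Step 1.} We choose the neighbourhoods. Take $W_1=I_1$. Given $O_k$, we claim that there are a $\gamma_A$-neighbourhood $O_{k+1}$ of $e$ and $W_{k+1}\in\cN$ with the following property. Whenever $\alpha_0,x_0\in C_k$ and
\begin{equation}\label{eq-near}
 w\in W_{k+1},\qquad \alpha\in O_{k+1}\alpha_0,\qquad
 (xu^i)^+\in O_{k+1}(x_0u^i)^+\quad(i=-1,0,1),
\end{equation}
one has
\begin{equation}\label{eq-step}
 \alpha w\alpha^{-1}O_{k+1}\subseteq O_k,\qquad
 \alpha f(w,x)\alpha^{-1}O_{k+1}\subseteq O_k .
\end{equation}
As $C_k$ is finite, it suffices to treat one pair $\alpha_0,x_0$. By Lemma~\ref{lem-coordinates}(c),
\[
 \pi_0(x)=\bigl((xu^{-1})^+\bigr)^{-1}x^+,\qquad
 \pi_{-1}(x)=(x^+)^{-1}(xu)^+ .
\]
Thus, by shrinking $O_{k+1}$, we can force $\pi_0(x)$ and $\pi_{-1}(x)$ into prescribed $\gamma_A$-neighbourhoods of $\pi_0(x_0)$ and $\pi_{-1}(x_0)$. These elements lie in $A$ and $\gamma_A|_A=\tau$, so we can equally prescribe $\tau$-neighbourhoods. The elements $x$ and $r_1(x)$ have the same coordinates $\pi_0$ and $\pi_{-1}$. Hence we can force $r_1(x)$ into any neighbourhood of $r_1(x_0)$ in $I_1$.

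The map $f\colon I_1\times I_1\longrightarrow(G,\gamma_A)$ is continuous by Lemmas~\ref{lem-polynomials} and~\ref{lem-admissible}(a). Therefore both $w$ and $f(w,x)=f(w,r_1(x))$ lie in any prescribed $\gamma_A$-neighbourhood of $e$ once $W_{k+1}$ and $O_{k+1}$ are small enough. Continuity of the group operations now yields \eqref{eq-step}.

\textbf{Step 2.} We estimate words. A \emph{$k$-word} is a formal product, in any order, of at most $k$ constants from $C$ and finitely many letters $w_q\in W_q$ with distinct labels $q>k$. We use the same symbol for a word $\omega$ and its value, and write $\bar\omega\in C_k$ for the value obtained by deleting its letters. We claim that every $k$-word satisfies
\begin{equation}\label{eq-words}
 \omega\in O_k\bar\omega,\qquad \omega^+\in O_k\,(\bar\omega)^+\qquad(k\geq1).
\end{equation}

We use downward induction on $k$, the claim being trivial for words without letters. Write $\omega=\alpha w\beta$, where $w\in W_{k+1}$ is the letter with label $k+1$, inserted as $e$ if absent. Put $x=\alpha^{-1}\beta^{-1}$. The sets $C$ and $W_q$ are symmetric, so $\alpha$, $\alpha\beta$ and $xu^i$ $(i=-1,0,1)$ are $(k+1)$-words. The induction hypothesis gives \eqref{eq-near} with $\alpha_0=\bar\alpha$ and $x_0=\bar x$. It also gives $\alpha\beta\in O_{k+1}\bar\omega$ and $(\alpha\beta)^+\in O_{k+1}(\bar\omega)^+$. Since
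\[
 \omega=\alpha w\alpha^{-1}\cdot\alpha\beta,\qquad
 \omega^+=\alpha f(w,x)\alpha^{-1}\cdot(\alpha\beta)^+
\]
by Lemma~\ref{lem-insertion}, the inclusions \eqref{eq-step} prove \eqref{eq-words}.

For $h\in S_1(\cW)$, the product $hc$ is a $1$-word, and deleting its letters leaves $c$. Thus $(hc)^+\in O_1c^+$.
\end{proof}

\subsection{Extensions of small character}

We write $\chi$ for character and $\operatorname{w}$ for weight. A small family of $\gamma_A$-neighbourhoods can easily be closed under countably many continuity requirements. However, there is one conjugation and one map $h\mapsto h\vee c$ for each element of $G$. The next lemma reduces all of these to countably many maps together with polynomials on stages.

\begin{lem}\label{lem-fragment}
Let $h\in G$.
\begin{enumerate}[label=(\alph*)]
\item If $c\in I_m$, then $h\vee c=(hu^{-m})^+\bigl(r_m(h)\vee c\bigr)$.
\item If $g\in A$ and $g'=g\bigl(g\wedge\pi_0(h)\bigr)g^{-1}$, then
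\[
 gh^+g^{-1}=g'(hu^{-1})^+g'^{-1}\cdot g\pi_0(h)g^{-1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply \eqref{eq-split} to $h\vee c$ with $p=u^m$.

For (b), put $a=\pi_0(h)$, $b=g\wedge a$ and $y=(hu^{-1})^+$. Then $h^+=ya$ by Lemma~\ref{lem-coordinates}(c). For $x=h^+u^{-1}$ we have $y=x^+$ and $ua^{-1}=(x^{-1})^+$, so $y$ and $ua^{-1}$ are disjoint. Since
\[
 e\leq gb^{-1}=(ga^{-1})^+\leq ua^{-1},
\]
the element $gb^{-1}$ is disjoint from $y$ and commutes with it. Now $g=g'\cdot gb^{-1}$, whence $gyg^{-1}=g'yg'^{-1}$.
\end{proof}

\begin{prop}\label{prop-character}
If $\gamma_A$ is an $\ell$-group extension of $\tau$, then $\tau$ has an $\ell$-group extension $\rho$ with
\begin{equation}\label{eq-cardinals}
 \chi(G,\rho)\leq\max\{\chi(A,\tau),\aleph_0\},\qquad
 \operatorname{w}(G,\rho)\leq\max\{\operatorname{w}(A,\tau),\aleph_0\}.
\end{equation}
If $\tau$ is first countable and $T_0$, then $\rho$ is metrizable.
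\end{prop}

\begin{proof}
\textbf{Step 1.} We select a filter base. Put $\mathfrak m=\max\{\chi(A,\tau),\aleph_0\}$. Each stage embeds in a finite power of $A$, so it has character at most $\mathfrak m$. The truncations are $\gamma_A$-continuous by Lemma~\ref{lem-admissible}(c). Closing off in countably many steps, we obtain a family $\cF$ of at most $\mathfrak m$ symmetric $\gamma_A$-neighbourhoods of $e$, closed under finite intersections, with these properties:
\begin{enumerate}[label=(F\arabic*)]
\item for each $m\geq1$ and each neighbourhood $V$ of $e$ in $I_m$, some $U\in\cF$ satisfies $r_m(U)\subseteq V$;
\item for each $m\geq1$ and $U\in\cF$, some $U'\in\cF$ satisfies
\[
 U'U'\subseteq U,\qquad u^{-1}U'u\subseteq U,\qquad
 (hu^{-m})^+\in U\quad(h\in U').
\]
\end{enumerate}
Call $\varphi\colon G\longrightarrow G$ \emph{null} if for every $U\in\cF$ there is $U'\in\cF$ with $\varphi(U')\subseteq U$. The identity map is null, and null maps are closed under composition and under pointwise products and inverses. By (F2), the maps $h\mapsto u^{-1}hu$ and $h\mapsto(hu^{-m})^+$ are null. If $p$ is a polynomial with $p(e)=e$, then $p$ is continuous from $I_m$ to $(G,\gamma_A)$, so $p\circ r_m$ is null by (F1).

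\textbf{Step 2.} We verify continuity. Let $g\in A$. Since $\pi_0(h)=r_1(h)^+$, the elements $g'$ and $g\pi_0(h)g^{-1}$ in Lemma~\ref{lem-fragment}(b) are null functions of $h$. Hence $h\mapsto gh^+g^{-1}$ is null. As $h=h^+((h^{-1})^+)^{-1}$, conjugation by $g$ is null. The monoid $G$ is generated by $A\cup\{u^{-1}\}$, so every conjugation is null. Thus $\cF$ is a neighbourhood base at $e$ for a group topology $\rho\subseteq\gamma_A$.

For $c\in I_m$, Lemma~\ref{lem-fragment}(a) shows that $h\mapsto(h\vee c)(c^+)^{-1}$ is null. Since $(hy)^+=(h\vee y^{-1})y$, the positive-part map is $\rho$-continuous at every $y\in G$. Finally, (F1) with $m=1$ and Lemma~\ref{lem-admissible}(b) give $\rho|_A=\tau$.

\textbf{Step 3.} We check the remaining assertions. By construction, $\chi(G,\rho)\leq\mathfrak m$. By \eqref{eq-reconstruction}, $(G,\rho)$ is a countable union of continuous images of finite powers of $A$. It therefore has a dense subset of size at most $\max\{\operatorname{w}(A,\tau),\aleph_0\}$. The weight of a topological group is at most the product of its character and its density, which proves \eqref{eq-cardinals}.

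If $\tau$ is $T_0$, then so is $\rho$, since the coordinates are $\rho$-continuous and separate points. A first countable $T_0$ topological group is metrizable by the Birkhoff--Kakutani theorem \cite{AT}.
\end{proof}

\begin{thm}[Extension criterion]\label{thm-criterion}
For every topological pseudo MV-algebra $(A,\tau)$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\tau$ has a group extension;
\item for every $V\in\cN$ there is a sequence $\cW$ in $\cN$ with $S(\cW)\cap I_1\subseteq V$;
\item $\gamma_A$ is an $\ell$-group extension of $\tau$;
\item $\tau$ has an $\ell$-group extension $\rho$ satisfying \eqref{eq-cardinals}.
\end{enumerate}
In that case $\gamma_A$ is the finest extension, and $\rho$ is metrizable whenever $\tau$ is.
\end{thm}

\begin{proof}
A group extension is contained in $\gamma_A$ by Proposition~\ref{prop-gamma}, so its existence forces $\gamma_A|_A=\tau$. Thus (i) implies (iii) by Theorem~\ref{thm-lattice}. Lemma~\ref{lem-admissible}(c) shows that (iii) implies (ii), and Lemma~\ref{lem-admissible}(b) that (ii) implies (i). Proposition~\ref{prop-character} shows that (iii) implies (iv), which trivially implies (i). The last sentence follows from Propositions~\ref{prop-gamma} and~\ref{prop-character}.
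\end{proof}

Condition (ii) is a non-commutative version of summability in the sense of \cite{JY}. As a first application we treat the locally convex case. For MV-algebras this case is due to Weber; see \cite[Section~6]{MSZ} and the references there.

\begin{cor}\label{cor-convex}
If $e$ has a $\tau$-neighbourhood base of downward-closed subsets of $A$, then $(A,\tau)$ is extendable.
\end{cor}

\begin{proof}
Given $V\in\cN$, choose downward-closed neighbourhoods $U_q$ of $e$ in $A$ with $U_0U_0^{-1}\subseteq V$ and $U_q\oplus U_q\oplus U_q\subseteq U_{q-1}$. Put
\[
 O_q=\{x\in G:\pi_0(x),\pi_0(x^{-1})\in U_q\},\qquad W_q=O_q\cap I_1\in\cN .
\]
From $(xy)^+\leq x^+y^+$ we get $\pi_0(xy)\leq\pi_0(x)\oplus\pi_0(y)$. Hence $O_qO_qO_q\subseteq O_{q-1}$, and $S(\cW)\subseteq O_0$ by \eqref{eq-chain}. For $x\in I_1$ we have $x=\pi_0(x)\pi_0(x^{-1})^{-1}$, so $O_0\cap I_1\subseteq V$. Theorem~\ref{thm-criterion} applies.
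\end{proof}

\begin{rem}\label{rem-metrizable}
One cannot always take $\rho=\gamma_A$ in Theorem~\ref{thm-criterion}(iv). For the MV-algebra $A=[0,1]^{\mathbb N}$, all $\gamma_A$-compact sets are order bounded \cite[Section~6]{MSZ}. No $I_m$ is a neighbourhood of the identity, since it is not one even in $I_{m+1}$. If $\gamma_A$ were first countable, there would be a convergent sequence with $x_m\notin I_m$, a contradiction. Nor can one always use the initial topology of the coordinates, which need not be a group topology even for a metrizable Boolean algebra \cite[Section~3]{MSZ}.
\end{rem}

\section{The representation theorem for periodic algebras}
\label{sec-periodic}

Throughout this section, $v=u^n$ is central in $G$ for some $n\geq1$. The stages
\[
 J_m=I_{nm}=[v^{-m},v^m]
\]
are then invariant under conjugation. Our aim is to verify condition (ii) of Theorem~\ref{thm-criterion}.

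\subsection{The patching lemma}

Conjugation by $z$ depends only on $z$ modulo powers of $v$. We shall describe $z$ modulo $v^{24}$ by finitely many bounded elements. The number $24$ is merely large enough for the estimates below.

We use Holland's theorem \cite{Holland}: every $\ell$-group is a subdirect product of $\ell$-groups each of which acts faithfully and transitively by order automorphisms on a chain, with the pointwise order. We call the factors of such a decomposition of $G$ its \emph{transitive factors}. The image of $v$ in each of them is a central strong unit.

\begin{lem}\label{lem-oscillation}
For each element $z$ of a transitive factor, there is $k\in\mathbb Z$ with $v^{k-1}\leq z\leq v^{k+2}$.
\end{lem}

\begin{proof}
Let the factor act on the right of the chain $\Omega$, and fix $t\in\Omega$. Since the action is transitive and $v$ is a strong unit, the intervals $[tv^l,tv^{l+1}]$ cover $\Omega$. Choose $k$ with $tv^k\leq tz\leq tv^{k+1}$. For $s\in[tv^l,tv^{l+1}]$, centrality of $v$ gives
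\[
 sv^{k-1}\leq tv^{k+l}\leq tzv^l\leq sz\leq tzv^{l+1}\leq tv^{k+l+2}\leq sv^{k+2}.\qedhere
\]
\end{proof}

Define the \emph{sawtooth maps} $D,D_j\colon G\longrightarrow[e,v^{12}]$ by
\[
 D(z)=v^{12}\wedge\bigwedge_{l\in\mathbb Z}|zv^{-24l}|,\qquad
 D_j(z)=D(zv^{-j})\quad(j\in\mathbb Z).
\]
For $z\in J_m$, the terms with $24|l|\geq m+12$ are at least $v^{12}$ and may be omitted. Thus on each stage $D$ is given by a single term in $z$ and $v$. In particular, it is continuous on stages and can be computed in each transitive factor. From the definition,
\begin{equation}\label{eq-D}
 D(zv^{24})=D(z)=D(z^{-1}),\qquad
 D(z)=z\quad\text{if } e\leq z\leq v^{12}.
\end{equation}
For $0\leq j<24$, put
\[
 s_j(z)=D_{j-6}(z)v^{j-6},\qquad p_j(z)=\bigl(D_j(z)v^{-2}\bigr)^+ .
\]
The element $s_j(z)$ is a bounded candidate for $z$ modulo $v^{24}$. The element $p_j(z)$ is large in those factors where the candidate is wrong.

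\begin{lem}[Patching lemma]\label{lem-patching}
Let $F\colon G\longrightarrow J_m$ be one of the following maps:
\begin{itemize}
\item $F(z)=zyz^{-1}$, where $y\in J_m$;
\item $F(z)=D_i(zy)$ or $F(z)=D_i(yz)$, where $y\in G$, $i\in\mathbb Z$ and $m=12$.
\end{itemize}
Then
\begin{equation}\label{eq-patching}
 F(z)=\bigvee_{j=0}^{23}F\bigl(s_j(z)\bigr)\,p_j(z)^{-2m}\qquad(z\in G).
\end{equation}
\end{lem}

\begin{proof}
It suffices to check \eqref{eq-patching} in a transitive factor. There $F$ still takes values in $[v^{-m},v^m]$ and satisfies $F(zv^{24})=F(z)$. Choose $k$ as in Lemma~\ref{lem-oscillation}. For each $j$, write $k-j=24l+d$ with $|d|\leq12$.

Suppose that $|d|\leq4$. Then
\[
 e\leq v^{d+5}\leq zv^{6-j-24l}\leq v^{d+8}\leq v^{12},
\]
so \eqref{eq-D} gives $s_j(z)=zv^{-24l}$. Hence $F(s_j(z))=F(z)$, and the $j$th term of \eqref{eq-patching} is at most $F(z)$. For one value of $j$ we have $d=0$. Then $D_j(z)\leq|zv^{-k}|\leq v^2$, so $p_j(z)=e$ and the $j$th term equals $F(z)$.

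Suppose that $|d|\geq5$. Then $|k-j-24l'|\geq5$ for every integer $l'$. Consequently $zv^{-j-24l'}$ is either at least $v^4$ or at most $v^{-3}$. Thus $D_j(z)\geq v^3$ and $p_j(z)\geq v$. The $j$th term is therefore at most $v^mv^{-2m}=v^{-m}\leq F(z)$.
\end{proof}

Let $\theta_A$ be the initial topology on $G$ for the maps $D_j\colon G\longrightarrow J_{12}$.

\begin{prop}\label{prop-theta}
The topology $\theta_A$ is an admissible group topology. For each $m\geq1$, the conjugation map
\[
 (G,\theta_A)\times J_m\longrightarrow J_m,\qquad (z,y)\mapsto zyz^{-1},
\]
is jointly continuous.
\end{prop}

\begin{proof}
The maps $s_j$ and $p_j$ are boundedly continuous on $(G,\theta_A)$. Lemma~\ref{lem-patching} gives
\[
 zyz^{-1}=\bigvee_j s_j(z)\,y\,s_j(z)^{-1}p_j(z)^{-2m}\qquad(y\in J_m),
\]
and two applications of it give
\[
 D_i(xy)=\bigvee_{j,j'}D_i\bigl(s_j(x)s_{j'}(y)\bigr)\,p_{j'}(y)^{-24}p_j(x)^{-24}\qquad(x,y\in G).
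\]
Both right-hand sides are boundedly continuous, by Lemma~\ref{lem-polynomials} and continuity of $D_i$ on stages. This proves continuity of conjugation and of multiplication. Inversion is continuous because $D_i(z^{-1})=D_{-i}(z)$. Finally, each $D_i$ is continuous on $(A,\tau)$, so $\theta_A$ is admissible.
\end{proof}

\subsection{The representation theorem}

Proposition~\ref{prop-theta} allows a small factor to be moved to the front of a long product while staying small. It plays the part of the passing-through assumption of Tatsuuma, Shimomura and Hirai \cite{TSH} for inductive limits of groups. With it in hand, we can remove one factor at a time and enlarge the stage by one at each step. This last idea is taken from the abelian proofs in \cite{JZY,MSZ}, and is familiar from generalized inductive limit topologies \cite{Turpin}.

\begin{thm}[Topological Dvure\v{c}enskij representation theorem]\label{thm-representation}
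Every periodic topological pseudo MV-algebra $(A,\tau)$ is extendable. The topology $\gamma_A$ is its finest $\ell$-group extension. There is also an $\ell$-group extension satisfying \eqref{eq-cardinals}, which is metrizable if $\tau$ is.
\end{thm}

\begin{proof}
Let $V\in\cN$, and choose a neighbourhood $V_0$ of $e$ in $J_1$ with $V_0\cap I_1\subseteq V$. By Lemma~\ref{lem-polynomials}, we may recursively choose neighbourhoods $Y_q$ of $e$ in $J_1$ and $V_q$ of $e$ in $J_{q+1}$ such that
\[
 Y_qV_q\cap J_q\subseteq V_{q-1}\qquad(q\geq1).
\]
Put $O_0=G$. By Proposition~\ref{prop-theta} and Lemma~\ref{lem-admissible}(a), there are $\theta_A$-neighbourhoods $O_q$ of $e$ and sets $W_q\in\cN$ such that, for $q\geq1$,
\[
 O_qO_qO_q\subseteq O_{q-1},\qquad W_q\subseteq O_q,\qquad
 \alpha W_q\alpha^{-1}\subseteq Y_q\quad(\alpha\in O_q).
\]
Then $S_q(\cW)\subseteq O_q$ by \eqref{eq-chain}. We prove by downward induction that
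\[
 S_q(\cW)\cap J_{q+1}\subseteq V_q\qquad(q\geq0).
\]
Let $h\in S_{q-1}(\cW)\cap J_q$, and write $h=\alpha w\beta$ as in \eqref{eq-peel}. Since $\alpha\in O_q$, the element $w'=\alpha w\alpha^{-1}$ lies in $Y_q\subseteq J_1$. Hence $\alpha\beta=w'^{-1}h$ lies in $S_q(\cW)\cap J_{q+1}$, and so in $V_q$ by the induction hypothesis. It follows that $h=w'\cdot\alpha\beta\in Y_qV_q\cap J_q\subseteq V_{q-1}$.

Taking $q=0$ gives $S(\cW)\cap I_1\subseteq V$. All the assertions now follow from Theorem~\ref{thm-criterion}.
\end{proof}

\begin{exmp}
The theorem applies to every compatible topology on each of the following algebras:
\begin{enumerate}[label=(\alph*)]
\item any MV-algebra, and more generally any pseudo MV-algebra satisfying $\neg x=\rneg x$;
\item $\Gamma(\mathbb Z\times_{\mathrm{lex}}H,(1,e))$, for an arbitrary $\ell$-group $H$;
\item $\Gamma(G,u)$, where $G$ is the group of increasing homeomorphisms of $\mathbb R$ commuting with $t\mapsto t+n$, and $u$ is $t\mapsto t+1$.
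\end{enumerate}
By (b), the groups covered by the theorem satisfy no common $\ell$-group identity beyond those valid in all $\ell$-groups.
\end{exmp}

\section{Non-extendable algebras}
\label{sec-counterexamples}

We now show that every failure of periodicity gives rise to a counterexample. The construction rests on a counting observation: few elements can be built from $a$ by terms of bounded depth, whereas the orbit of $a$ under $T$ can be long.

\begin{thm}\label{thm-counterexample}
Let $B$ be a pseudo MV-algebra that is not periodic. There are subalgebras $A_0\subseteq A$ of a countable power of $B$, and a separable complete metric on $A$ making it a topological pseudo MV-algebra, such that $A_0$ is countable and neither the topology of $A$ nor that of $A_0$ has a group extension.
\end{thm}

\begin{proof}
\textbf{Step 1.} We assign sizes to the elements of $B$. Put $N_1=3$ and $N_{d+1}=N_d^2+3N_d$. For each $k\geq1$, choose $a_k\in B$ that is not fixed by $T^{N_k!}$. Then $a_k\notin\{0,1\}$, and the elements $T^ja_k$ with $0\leq j\leq N_k$ are distinct. Passing to the subalgebra generated by all the $a_k$, we may assume that $B$ is countable. Define
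\[
 B_{k,1}=\{0,1,a_k\},\qquad
 B_{k,d+1}=B_{k,d}\cup\{b\oplus b',\ \neg b,\ \rneg b:b,b'\in B_{k,d}\}.
\]
The set $B_{k,d}$ has at most $N_d$ elements, so there is $j_k\geq1$ with $T^{j_k}a_k\notin B_{k,k}$. Let $d_k(b)$ be the least $d$ with $b\in B_{k,d}$, or $\infty$ if there is none.

Let $X$ be the set of pairs of positive integers. For $x=(k,n)\in X$, put
\[
 \varepsilon_x(b)=
 \begin{cases}
  2^{-k-n},&b\in\{0,1\},\\
  \min\{1,2^{d_k(b)-k}\},&\text{otherwise}.
 \end{cases}
\]
Then
\begin{equation}\label{eq-sizes}
 \varepsilon_x(b)\geq2^{-k-n},\qquad
 \varepsilon_x(a_k)=2^{1-k},\qquad \varepsilon_x(T^{j_k}a_k)=1 .
\end{equation}
Moreover,
\begin{equation}\label{eq-doubling}
 \varepsilon_x(b\oplus b')\leq2\max\{\varepsilon_x(b),\varepsilon_x(b')\},\qquad
 \varepsilon_x(\neg b),\ \varepsilon_x(\rneg b)\leq2\varepsilon_x(b).
\end{equation}
Indeed, this is clear if the result of the operation is $0$ or $1$. Otherwise some argument lies outside $\{0,1\}$, and the largest value of $d_k$ on the arguments is attained at such an argument. The operation raises that value by at most one.

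\textbf{Step 2.} We construct the topological algebra. Let $A$ consist of those $f\in B^X$ for which the set $\{x:\varepsilon_x(f(x))>\eta\}$ is finite for every $\eta>0$. By \eqref{eq-doubling}, $A$ is a subalgebra of $B^X$. It contains the countable subalgebra $A_0$ of functions that are equal to $0$ off a finite set or equal to $1$ off a finite set. The formula
\[
 \Delta(f,g)=\sup\bigl\{\max\{\varepsilon_x(f(x)),\varepsilon_x(g(x))\}:f(x)\neq g(x)\bigr\},
 \qquad\sup\varnothing=0,
\]
defines an ultrametric on $B^X$, and
\begin{equation}\label{eq-size-metric}
 \varepsilon_x(g(x))\leq\max\{\varepsilon_x(f(x)),\Delta(f,g)\}.
\end{equation}
By \eqref{eq-sizes}, a Cauchy sequence is eventually constant at each $x$, and it therefore converges in $\Delta$ to its pointwise limit. By \eqref{eq-size-metric}, $A$ is closed. Thus $(A,\Delta)$ is complete. It is separable because the functions equal to $0$ off a finite set are dense.

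To prove continuity of $\oplus$, fix $f,f'\in A$ and $\eta>0$. Choose a finite set $E\subseteq X$ off which $\varepsilon_x(f(x))$ and $\varepsilon_x(f'(x))$ are at most $\eta$. Choose $0<\eta'\leq\eta$ with $\eta'<2^{-k-n}$ for all $(k,n)\in E$. Suppose that $\Delta(f,g)\leq\eta'$ and $\Delta(f',g')\leq\eta'$. Then $g=f$ and $g'=f'$ on $E$. Off $E$, the sizes of $g(x)$ and $g'(x)$ are at most $\eta$ by \eqref{eq-size-metric}. Hence $\Delta(f\oplus f',g\oplus g')\leq2\eta$ by \eqref{eq-doubling}. The same argument applies to the two negations.

\textbf{Step 3.} We show that there is no group extension. Let $A'$ be $A$ or $A_0$, with unital $\ell$-group $(G,u)$. Write $b[x]$ for the function equal to $b$ at $x$ and to $0$ elsewhere, and put $p_x=1[x]$. In $G$ we have $p_x=(\neg p_x)^{-1}u$. The element $\neg p_x$ is disjoint from every $b[x]$, so it commutes with every $b[x]$. Therefore
\begin{equation}\label{eq-conjugate}
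 p_x\,b[x]\,p_x^{-1}=(\neg p_x)^{-1}(Tb)[x]\,(\neg p_x)=(Tb)[x].
\end{equation}

Suppose that a group topology $\rho$ on $G$ induces the metric topology on $A'$. Choose a symmetric $\rho$-neighbourhood $O$ of $e$ with
\[
 OOO\cap A'\subseteq\{f:\Delta(f,0)<1\},
\]
and then $k$ such that $O$ contains every $f\in A'$ with $\Delta(f,0)\leq2^{1-k}$. Put $x_n=(k,n)$. By \eqref{eq-sizes}, $a_k[x_n]\in O$ for all $n$. Also $\Delta(p_{x_n},0)=2^{-k-n}\to0$. The exponent $j_k$ does not depend on $n$, so $p_{x_n}^{j_k}\to e$ in $\rho$. For large $n$, \eqref{eq-conjugate} thus gives
\[
 (T^{j_k}a_k)[x_n]=p_{x_n}^{j_k}\,a_k[x_n]\,p_{x_n}^{-j_k}\in OOO\cap A'.
\]
By \eqref{eq-sizes}, this element has distance $1$ from $0$, a contradiction.
\end{proof}

\section{The topological Dvure\v{c}enskij correspondence}
\label{sec-correspondence}

The two preceding sections together determine the varieties in which the representation theorem holds.

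\begin{thm}\label{thm-varieties}
For a variety $\cV$ of pseudo MV-algebras, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\cV$ satisfies the identity $T^nx=x$ for some $n\geq1$;
\item every topological algebra in $\cV$ is the unit interval of a topological unital $\ell$-group;
\item every metrizable topological algebra in $\cV$ is the unit interval of a metrizable topological unital $\ell$-group;
\item the topology of every Polish topological algebra in $\cV$ has a group extension;
\item the topology of every countable metrizable topological algebra in $\cV$ has a group extension.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm-representation}, (i) implies (ii) and (iii). Each of these implies (iv) and (v). If (i) fails, choose for every $n$ an algebra in $\cV$ on which $T^n$ is not the identity. The product of these algebras belongs to $\cV$ and is not periodic. Theorem~\ref{thm-counterexample} then shows that (iv) and (v) both fail.
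\end{proof}

One may instead impose identities on the group and allow every strong unit. In that formulation the abelian theorem is already optimal.

\begin{cor}\label{cor-group-varieties}
Let $\cL$ be a variety of $\ell$-groups. Every topological pseudo MV-algebra $A$ with $G_A\in\cL$ is extendable if and only if all members of $\cL$ are abelian.
\end{cor}

\begin{proof}
Sufficiency is a case of Theorem~\ref{thm-representation}. For necessity, let $H\in\cL$ have a strong unit, and let $B$ be its unit interval. If $A$ is a subalgebra of $B^X$, then its inclusion extends to an $\ell$-homomorphism $G_A\longrightarrow H^X$. This map is injective because the coordinates separate points, so $G_A\in\cL$. By Theorem~\ref{thm-counterexample}, every strong unit of every member of $\cL$ must therefore have a central power.

Let $G\in\cL$ and $x,y\in G$ with $y\geq e$. Let $H$ be the $\ell$-subgroup generated by $x$ and $y$. Then $w=|x|\vee y$ is a strong unit of $H$, so some $w^n$ is central in $H$. The element $w^ny$ is another strong unit, so some $(w^ny)^m=w^{nm}y^m$ is central in $H$. Hence
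\[
 (xyx^{-1})^m=y^m .
\]
Powers of disjoint elements are disjoint, so $y\wedge xyx^{-1}=e$ implies $y=e$. This property, holding for all $x$ and all $y\geq e$, characterizes subdirect products of totally ordered groups \cite{Darnel}. Roots are unique in such groups, so $xyx^{-1}=y$. Since its positive elements generate $G$, it is abelian.
\end{proof}

Following \cite{MSZ}, we single out the groups that can be recovered from their unit intervals. Call a topological unital $\ell$-group \emph{fine} if its topology is the finest $\ell$-group extension of the topology on its unit interval. Morphisms below are continuous homomorphisms, which on the group side preserve the lattice operations and the unit.

\begin{cor}[Topological Dvure\v{c}enskij correspondence]\label{cor-correspondence}
The unit-interval functor from topological unital $\ell$-groups to extendable topological pseudo MV-algebras has a fully faithful left adjoint
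\[
 (A,\tau)\mapsto(G_A,u,\gamma_A),
\]
whose essential image consists of the fine groups. In particular, if a variety $\cV$ satisfies $T^nx=x$ for some $n\geq1$, then the category of all topological algebras in $\cV$ is equivalent to the category of fine groups with unit interval in $\cV$.
\end{cor}

\begin{proof}
Let $(A,\tau)$ be extendable. By Dvure\v{c}enskij's theorem, a continuous homomorphism from $A$ to the unit interval of a topological unital $\ell$-group $H$ extends uniquely to a unital $\ell$-homomorphism $h\colon G_A\longrightarrow H$. The topology pulled back along $h$ is an admissible group topology, so $h$ is $\gamma_A$-continuous by Proposition~\ref{prop-gamma}. Conversely, continuous homomorphisms restrict continuously to $A$. This gives the adjunction.

Its unit is an isomorphism by Theorem~\ref{thm-criterion}. Its counit at $H$ is the identity map from the finest extension to the given topology, and so is an isomorphism exactly when $H$ is fine. The last assertion follows from Theorem~\ref{thm-representation}.
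\end{proof}

\section{Summary}
\label{sec-summary}

For a single topological pseudo MV-algebra, the only obstruction to a representation is group-theoretic. Once the topology extends to a group topology, it has a finest $\ell$-group extension, and also one with the same infinite character and weight (Theorem~\ref{thm-criterion}). For a variety, the obstruction is absent exactly when the double negation has bounded finite order (Theorem~\ref{thm-varieties}). Table~\ref{tab-summary} lists the cases treated.

\begin{table}[!htb]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\hline
Hypothesis & Conclusion & Reference\\
\hline
$A$ is periodic & $A$ is extendable & Theorem~\ref{thm-representation}\\
$A$ is locally convex at $0$ & $A$ is extendable & Corollary~\ref{cor-convex}\\
$\tau$ has a group extension & $A$ is extendable & Theorem~\ref{thm-criterion}\\
$A$ is extendable and metrizable & Some $\ell$-group extension is metrizable & Theorem~\ref{thm-criterion}\\
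$\cV$ satisfies no identity $T^nx=x$ & $\cV$ has Polish and countable counterexamples & Theorem~\ref{thm-varieties}\\
\hline
\end{tabular}
\caption{Extendability of topological pseudo MV-algebras.}
\label{tab-summary}
\end{table}

\end{document}
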